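\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Z}{\mathbb{Z}}

\newenvironment{proof}{\par\noindent{\bf Proof.}}{$\qed$\par\bigskip}
\newcommand{\qed}{\enspace\vrule height6pt width4pt depth2pt}

\begin{document}

\title{Primitive algebras and universal groups defined by permutation relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a subgroup $H$ of $\Sym_n$, $n\geq 3$, let $S_n(H)$ and $G_n(H)$ be the monoid and the group defined by the relations $a_1\cdots a_n=a_{\sigma(1)}\cdots a_{\sigma(n)}$, $\sigma\in H$. Ced\'o, Jespers and Okni\'nski determined their structure when $H$ is generated by the cycle $(1,2,\ldots,n)$. Their results are extended here to every $H$ for which $S_n(H)$ is cancellative. Without assuming cancellativity, the algebra $K[S_n(H)]$ is shown to be primitive over every field $K$ whenever the pairs $(i,i+1)$ do not all lie in one $H$-orbit. On the other hand, a transitive metabelian $2$-group $H$ is constructed for which $G_n(H)$ contains every finitely presented group. So $G_n(H)$ can have an unsolvable word problem and need not be residually finite, which answers a question of the same authors.
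\end{abstract}

{\it keywords: permutation relation, semigroup algebra, primitive ring, free-by-cyclic group, residually finite group, word problem}

\section{Introduction}

A system of relations between words of equal length defines a monoid, a group and an algebra, and one would like to know how the shape of the relations governs these three objects. Ced\'o, Jespers and Okni\'nski \cite{cjo} raised this question for the generators $a_1,\ldots,a_n$ and the relations
$$a_1a_2\cdots a_n=a_{\sigma(1)}a_{\sigma(2)}\cdots a_{\sigma(n)},\qquad \sigma\in H,$$
where $H$ is a subgroup of the symmetric group $\Sym_n$ and $n\geq 3$. The resulting monoid and group are denoted by $S_n(H)$ and $G_n(H)$. The main results of \cite{cjo} concern the group $C_n$ generated by the cycle $(1,2,\ldots,n)$. They give a normal form in $S_n(C_n)$ and identify its group of fractions with $F_{n-1}\times\Z$, where $F_k$ is the free group of rank $k$. They also show that $K[S_n(C_n)]$ is a semiprimitive domain, which is primitive exactly when the field $K$ is countable. Six problems about arbitrary $H$ are posed there. The first asks for the structure of $G_n(H)$ and whether this group is residually finite. The others concern normal forms, cancellativity and the Ore condition, radicals, and minimal primes.

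Later work has mostly treated one family of groups at a time. For the alternating group, $G_n(H)$ and the radical of the algebra are described in \cite{alt}. The algebra is known to be semiprimitive if $H$ is intransitive \cite{alt}, if $H$ is abelian \cite{abelian}, if $H$ contains $C_n$ with index two \cite{dihedral}, and for a particular regular representation of each generalized quaternion group \cite{quaternion}. In the last case it is also a domain. One general fact, deduced from Adian's embedding theorem \cite{adian} in \cite[Corollary~3.2]{abelian}, is that $S_n(H)$ is cancellative if and only if the stabilizers of $1$ and $n$ in $H$ are trivial, and that it then embeds in $G_n(H)$.

Our aim is to find out how far the description given in \cite{cjo} extends. There are two main results.

The first concerns the algebra. We prove in Theorem~\ref{primitive} that $K[S_n(H)]$ is left and right primitive, over every field, if the pairs $(1,2),(2,3),\ldots,(n-1,n)$ do not all lie in one $H$-orbit. The same holds if no element of $H$ acts as a nonzero translation on $n/2$ or more consecutive points. The theorem covers all intransitive groups and all regular groups other than $C_n$. Thus it strengthens semiprimitivity to primitivity in the intransitive, abelian and quaternion cases above, with $C_n$ as the only exception. It also covers, as $n\to\infty$, almost all conjugates of every primitive permutation group not containing $\Alt_n$.

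The second concerns the group. We prove in Theorem~\ref{universal} that, for a transitive wreath product $H$ of two cyclic $2$-groups with suitably numbered points, $G_n(H)$ contains a copy of every finitely presented group. This gives a negative answer to the question in Problem~1 of \cite{cjo}.

We begin, in Section~\ref{cancellative}, with the cancellative case. There a classical elimination argument gives a normal form and shows that $G_n(H)$ is free-by-cyclic, hence residually finite. Combined with Theorem~\ref{primitive}, this extends the results on $C_n$ to every cancellative $S_n(H)$, and shows that $C_n$ is the only such case with a group of fractions (Corollary~\ref{dichotomy}). The last section says what remains open.

We fix some notation. Throughout, $K$ is a field, $n\geq 3$ and $M=S_n(H)$. The stabilizer of $i$ in $H$ is $H_i$ and its orbit is $H(i)$. We use $\langle\ldots\rangle$ for monoids and $\gr(\ldots)$ for groups. The length of a word or of an element $s\in M$ is $|s|$. The words $w_\sigma=a_{\sigma(1)}\cdots a_{\sigma(n)}$, $\sigma\in H$, are called the {\it defining words}, and $z\in M$ is the element they all represent. A {\it move} replaces an occurrence of one defining word by another. Two words represent the same element of $M$ if and only if they are connected by a sequence of moves.

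\section{The case of trivial stabilizers}\label{cancellative}

In this section $H_1=H_n=\{1\}$, so that $M$ is a submonoid of $G=G_n(H)$. Let $N$ be the kernel of the homomorphism $G\longrightarrow\Z$ that sends every $a_i$ to $1$. Put $t_j=a_n^j$ for $j\geq 0$ and $t_j=a_1^j$ for $j<0$, and let
$$x_{i,j}=t_ja_it_{j+1}^{-1}\qquad (1\leq i\leq n,\ j\in\Z).$$
We call $j$ the level of $x_{i,j}$. The proof below eliminates generators level by level, as in Magnus' treatment of one-relator groups (see \cite{ls}).

\begin{theorem}\label{normalform}
Assume that $H_1=H_n=\{1\}$. Then $N$ is a free group. It has a basis $X$ consisting of those $x_{i,j}$ that satisfy one of the conditions
\begin{itemize}
\item[(i)] $j<0$ and $i\notin H(1)$;
\item[(ii)] $0\leq j\leq n-2$ and $i\neq n$;
\item[(iii)] $j\geq n-1$ and $i\notin H(n)$.
\end{itemize}
Hence every element of $G$, and in particular of $M$, has a unique expression $y\,a_n^k$, where $k\in\Z$ and $y$ is a reduced word in $X\cup X^{-1}$. If $H$ is regular, then $G\cong F_{(n-1)^2}\rtimes\Z$.
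\end{theorem}

\begin{proof}
The $t_j$ form a Schreier transversal for $N$. By the Reidemeister--Schreier theorem, $N$ is generated by all the $x_{i,j}$, subject to the relations $x_{n,j}=1$ for $j\geq 0$, $x_{1,j}=1$ for $j<0$, and
\begin{equation}\label{rs}
x_{\sigma(1),j}\,x_{\sigma(2),j+1}\cdots x_{\sigma(n),j+n-1}
=x_{1,j}\,x_{2,j+1}\cdots x_{n,j+n-1}
\end{equation}
for $j\in\Z$ and $1\neq\sigma\in H$. Delete the generators that are declared trivial.

If $j\geq 0$, then (\ref{rs}) expresses $x_{\sigma(n),j+n-1}$ in terms of generators of levels $j,\ldots,j+n-2$. Because $H_n=\{1\}$, the map $\sigma\mapsto\sigma(n)$ is a bijection from $H\setminus\{1\}$ onto $H(n)\setminus\{n\}$. If $j<0$, then (\ref{rs}) expresses $x_{\sigma(1),j}$ in terms of generators of levels $j+1,\ldots,j+n-1$. Because $H_1=\{1\}$, the map $\sigma\mapsto\sigma(1)$ is a bijection from $H\setminus\{1\}$ onto $H(1)\setminus\{1\}$.

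So the relations (\ref{rs}) correspond bijectively to the remaining generators outside $X$. Taken in the orders $j=0,1,2,\ldots$ and $j=-1,-2,\ldots$, they define these generators recursively as words in $X\cup X^{-1}$. After these generators are eliminated, no relation is left.

Finally, $G=N\rtimes\gr(a_n)$. If $H$ is regular, then only case (ii) occurs, and $|X|=(n-1)^2$.
\end{proof}

\begin{corollary}\label{domain}
If $H_1=H_n=\{1\}$, then $G_n(H)$ is residually finite, and $K[G_n(H)]$ and $K[M]$ are domains.
\end{corollary}

\begin{proof}
A finitely generated cyclic extension of a free group is residually finite \cite{baumslag}. Free groups are orderable, so $K[N]$ is a domain. Hence so are the skew Laurent polynomial ring $K[G]$ over $K[N]$ and its subalgebra $K[M]$.
\end{proof}

Being free-by-cyclic, $G$ is also right orderable, and thus it is a two unique product group. This was left open in \cite{quaternion} for the quaternion groups. However, both this property and the absence of zero divisors can also be deduced from a theorem of Wise, by which groups with cycle-free Adian presentations are locally indicable (see the introduction of \cite{bm}).

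\section{Primitivity of the algebra}\label{algebra}

Now $H$ is an arbitrary subgroup of $\Sym_n$. We write $[p,q]=\{p,p+1,\ldots,q\}$. We say that $\sigma\in H$ {\it shifts} an interval $I\subseteq[1,n]$ by $d$ if $\sigma(i)=i+d$ for all $i\in I$. Consider the following two conditions.
\begin{itemize}
\item[(A)] The ordered pairs $(i,i+1)$, $1\leq i\leq n-1$, do not all lie in one $H$-orbit.
\item[(B)] No element of $H$ shifts an interval with at least $n/2$ elements by a nonzero integer.
\end{itemize}

We first show that under either condition the square of a generator blocks rewriting. For abelian $H\neq C_n$ with $H_1=H_n=\{1\}$, this was proved in \cite{abelian}, where it is used to obtain semiprimitivity. The next lemma allows us to drop the assumptions on commutativity and on stabilizers.

\begin{lemma}\label{closure}
Let $E\subseteq[1,n-1]$ have the following properties, for all $d,e\in[1,n-1]$.
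\begin{itemize}
\item[(i)] If an element of $H$ shifts $[1,n-d]$ by $d$, then $d\in E$.
\item[(ii)] If $e\in E$, $d+e\in E$ and an element of $H$ shifts $[n-d-e+1,n-d]$ by $d$, then $d\in E$.
\end{itemize}
Let $d\in[1,n-1]$ and $\sigma\in H$. If a word $u$ ends with $a_{\sigma(1)}\cdots a_{\sigma(n-d)}$ and represents an element of $Mz$, then $d\in E$.
\end{lemma}

\begin{proof}
We use induction on $|u|$, for all $d$ and $\sigma$ simultaneously. Choose a shortest sequence of moves $u=u_0,u_1,\ldots,u_m$ such that $u_m$ ends with a defining word, say $w_\tau$. By minimality, none of these moves involves the last position. Let $q$ be the largest position involved in one of them, with $q=0$ if $m=0$, and put $e=|u|-q\geq 1$. The words $u$ and $u_m$ have the same last $e$ letters. Therefore
\begin{equation}\label{shift}
\tau^{-1}\sigma(i)=i+d\quad\mbox{ for }\ \max(1,n-d-e+1)\leq i\leq n-d.
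\end{equation}
If $e\geq n-d$, then $d\in E$ by (i).

Suppose that $e<n-d$. Since $|u|\geq n$, we have $m>0$. The prefixes of length $q$ of $u_0,\ldots,u_m$ all represent the same element of $M$. One of them ends with a defining word, so this element lies in $Mz$. The prefix of $u_0$ ends with $a_{\sigma(1)}\cdots a_{\sigma(n-d-e)}$, and the prefix of $u_m$ ends with $a_{\tau(1)}\cdots a_{\tau(n-e)}$. As $q<|u|$, the induction hypothesis gives $d+e\in E$ and $e\in E$. Now (\ref{shift}) and (ii) yield $d\in E$.
\end{proof}

The periodicity argument in the next proof is that of the Fine--Wilf theorem \cite{fw}.

\begin{lemma}\label{squares}
If $H$ satisfies {\rm (A)} or {\rm (B)}, then $Ma_i^2\cap Mz=\emptyset$ and $a_i^2M\cap zM=\emptyset$ for all $i$.
\end{lemma}

\begin{proof}
We first find a set $E$ as in Lemma~\ref{closure} such that $1\notin E$. Under (B), take $E=\{d\in[1,n-1]\mid d>n/2\}$. Then (i) holds, and the hypothesis of (ii) is never satisfied, because the interval occurring there has $e>n/2$ elements.

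Under (A), let $\omega_i$ be the $H$-orbit of $(i,i+1)$, and put
$$E=\{d\in[1,n-1]\mid \omega_i=\omega_{i+d}\mbox{ whenever }1\leq i\leq n-1-d\}.$$
Then $1\notin E$, and (i) is clear. Let $d,e$ satisfy the hypothesis of (ii). Since $e\in E$, there is a function $f$ on $\Z/e\Z$ with $\omega_i=f(i)$ for all $i\in[1,n-1]$. The given shift shows that $\omega_i=\omega_{i+d}$ for the $e-1$ consecutive integers $i\in[n-d-e+1,n-d-1]$. So $f(x)=f(x+d)$ for all $x\in\Z/e\Z$ with at most one exception. A function cannot change its value exactly once around a cycle of the permutation $x\mapsto x+d$. Hence there is no exception, and $d\in E$.

Now suppose that a word $ua_ia_i$ represents an element of $Mz$. Take a shortest sequence of moves from it to a word that ends with a defining word, say $w_\sigma$. These moves do not involve the last position. Thus $\sigma(n)=i$, and the moves transform $ua_i$ into a word $v$ ending with $a_{\sigma(1)}\cdots a_{\sigma(n-1)}$. Since $\sigma(n-1)\neq i$, one of the moves involves the last position of $ua_i$. Therefore $v$ represents an element of $Mz$. Lemma~\ref{closure} gives $1\in E$, a contradiction.

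For the second equality, let $\pi(i)=n+1-i$. Reversing words and replacing each $a_i$ by $a_{\pi(i)}$ defines an anti-isomorphism $M\longrightarrow S_n(\pi H\pi^{-1})$ that preserves $z$. Each of (A) and (B) passes from $H$ to $\pi H\pi^{-1}$, so the first equality applies to the latter monoid.
\end{proof}

To prove primitivity we construct a proper right ideal that is comaximal with every nonzero ideal. This is Formanek's method \cite{formanek}, which is also used in \cite{cjo}. Here it is enough to enumerate the monoid instead of the algebra, so the cardinality of $K$ plays no role.

\begin{theorem}\label{primitive}
Assume that $H$ satisfies {\rm (A)} or {\rm (B)}. Then $K[S_n(H)]$ is left and right primitive for every field $K$. Moreover, $S_n(H)$ satisfies neither the left nor the right Ore condition.
\end{theorem}

\begin{proof}
By the anti-isomorphism above, it suffices to treat one side. If $a_1^2s=a_2^2t$ in $M$, then some move changes the first letter, so that $a_1^2s\in zM$. This contradicts Lemma~\ref{squares}. Hence $a_1^2M\cap a_2^2M=\emptyset$, and the Ore condition fails.

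Write $M\setminus\{1\}=\{s_1,s_2,\ldots\}$. For each $k$ choose generators $f_k,l_k\in\{a_1,\ldots,a_n\}$ with $s_k\in f_kM\cap Ml_k$, and define the words
$$u_k=(a_1^2)^{k}\,a_2^2\,f_k^2,\qquad v_k=l_k^2\,(a_1^2)^{|s_k|}\,a_2^2.$$
Let $c_k=u_ks_kv_k\in M$ and $T=\langle c_1,c_2,\ldots\rangle$. Call a word {\it standard} if it has the form
\begin{equation}\label{standard}
(u_{k_1}y_1v_{k_1})\cdots(u_{k_m}y_mv_{k_m}),
\end{equation}
where $m\geq 0$ and each $y_j$ is a word representing $s_{k_j}$.

We claim that every word representing an element of $T$ is standard. The words $u_k$ and $v_k$ are written above as products of squares of generators. Cut the word (\ref{standard}) in the middle of each of these squares. A defining word has no repeated letter, so any occurrence of it lies within one of the resulting pieces. Apart from the words $f_{k_j}y_jl_{k_j}$, the pieces have length at most $2<n$. The word $f_{k_j}y_jl_{k_j}$ represents an element of $f_{k_j}^2M\cap Ml_{k_j}^2$. By Lemma~\ref{squares}, it neither begins nor ends with a defining word. So every move on (\ref{standard}) takes place inside some $y_j$ and produces another standard word. The claim follows.

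Next we show that, for $s,x\in M$,
\begin{equation}\label{decode}
|s|\leq|s_k|\ \mbox{ and }\ u_ksv_kx\in T\quad\Longrightarrow\quad s=s_k\ \mbox{ and }\ x\in T.
\end{equation}
Choose words for $s$ and $x$. By the claim, $u_ksv_kx$ coincides letter by letter with a word (\ref{standard}), where $m\geq 1$. Comparing the initial powers of $a_1$, we get $k_1=k$. Remove the prefix $u_k$ from both words and put $\ell=|s_k|$. The first word now has $a_2$ in position $|s|+2\ell+3$. The second has $a_1$ in all positions from $\ell+3$ to $3\ell+2$. This excludes $|s|<\ell$. So $|s|=\ell$, the word for $s$ is $y_1$, and the word for $x$ is standard. This proves (\ref{decode}).

Let $\chi\colon K[M]\longrightarrow K$ be the linear map with value $1$ on $T$ and $0$ on $M\setminus T$. Then
$$R=\{\alpha\in K[M]\mid \chi(\alpha x)=0\mbox{ for all }x\in M\}$$
is a right ideal, and $1\notin R$. By (\ref{decode}), $c_kx\in T$ if and only if $x\in T$, so $c_k-1\in R$. Also by (\ref{decode}), $u_ksv_k\in R$ whenever $s\neq s_k$ and $|s|\leq|s_k|$.

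Let $I$ be a nonzero ideal of $K[M]$, and choose $\alpha\in I\setminus K$. Let $s_k$ be an element of maximal length in the support of $\alpha$. We may assume that its coefficient is $1$. Then $u_k\alpha v_k-1\in R$, and hence $I+R=K[M]$. Consequently, a maximal right ideal $R'\supseteq R$ contains no nonzero ideal, and $K[M]/R'$ is a faithful simple module.
\end{proof}

Condition (A) holds if $H$ is intransitive, since otherwise $i$ and $i+1$ would lie in the same orbit for every $i$. It also holds if $H$ has a proper block of imprimitivity that contains two consecutive integers. In the cancellative case we obtain a complete answer.

\begin{corollary}\label{dichotomy}
Assume that $M=S_n(H)$ is cancellative. Then $K[M]$ is a semiprimitive domain. It is primitive unless $H=C_n$ and $K$ is uncountable. The monoid $M$ has a (left or right) group of fractions if and only if $H=C_n$.
\end{corollary}

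\begin{proof}
We have $H_1=H_n=\{1\}$. Suppose that (A) fails. For $1\leq i\leq n-1$ choose $\tau_i\in H$ with $\tau_i(1)=i$ and $\tau_i(2)=i+1$, and put $\sigma=\tau_2$. Then $\tau_1=1$. For $i\leq n-2$ we have $\tau_i\sigma(1)=i+1=\tau_{i+1}(1)$, so that $\tau_{i+1}=\tau_i\sigma$. Hence $\sigma^i(1)=\tau_i(2)=i+1$ for $1\leq i\leq n-1$. Thus $\sigma=(1,2,\ldots,n)$, and $H=C_n$ because $|H|\leq n$.

So, for $H\neq C_n$, the assertions follow from Corollary~\ref{domain} and Theorem~\ref{primitive}. For $H=C_n$ they are Theorem~2.2, Corollary~2.3 and Theorem~2.4 of \cite{cjo}.
\end{proof}

Condition (A) fails for every doubly transitive group. Condition (B) reaches most of these.

\begin{corollary}
Let $H$ be a primitive subgroup of $\Sym_n$ that does not contain $\Alt_n$. The proportion of $\pi\in\Sym_n$ for which $K[S_n(\pi^{-1}H\pi)]$ is not primitive is at most $n^24^n/\lceil n/2\rceil!$, which tends to $0$ as $n\to\infty$.
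\end{corollary}

\begin{proof}
Put $\ell=\lceil n/2\rceil$. If $\pi^{-1}H\pi$ violates (B), then there are $\sigma\in H$, $d\geq 1$ and an interval $I$ with $\ell$ elements such that $\pi(i+d)=\sigma\pi(i)$ for all $i\in I$. There are at most $n^2|H|$ triples $(\sigma,d,I)$. For each of them, $\pi$ is determined recursively by its values outside $I+d$, which leaves at most $n!/\ell!$ possibilities. Finally, $|H|<4^n$ by \cite{ps}.
\end{proof}

\section{The case of a wreath product of cyclic groups}\label{wreath}

In this section we show that the conclusions of Section~\ref{cancellative} about the group fail drastically when nontrivial stabilizers are allowed.

There exists a finitely presented acyclic group $U$ that contains a copy of every finitely presented group \cite{bdm}; see also \cite{bridson}. We fix such a group. Of acyclicity we use only that $H_1(U,\Z)=H_2(U,\Z)=0$. Thus $U$ is perfect and, by the universal coefficient theorem, every central extension of $U$ splits.

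Let $\Gamma=U\times U$ and $\widehat\Gamma=\Gamma\rtimes\gr(t)$, where $t$ has order $2$ and interchanges the two factors. Put
$$D=\{(p^{-1},p)\mid p\in U\}.$$
Every $\delta\in D$ satisfies $t\delta t=\delta^{-1}\in D$. Moreover,
$$(p^{-1},p)(q^{-1},q)(pq,(pq)^{-1})=(p^{-1}q^{-1}pq,1).$$
As $U$ is perfect, $\gr(D)$ contains $U\times\{1\}$, and therefore $\gr(D)=\Gamma$.

We first embed $U$ in a group whose relations only say that certain words commute with an involution. Then we replace these words by words that use every letter exactly once. Finally, we obtain all the resulting relations from a single permutation group.

For $\Lambda\subseteq\Gamma$, consider the free product of a group $\gr(\tau)$ of order $2$ and the free group on the symbols $g_{i,\gamma}$, where $i\in\{1,2,3\}$ and $\gamma\in\Lambda$. Define a homomorphism $\phi$ from this free product to $\widehat\Gamma$ by $\phi(\tau)=t$ and $\phi(g_{i,\gamma})=\gamma$. Put
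$$X_i=\{g_{i,\gamma},\ \tau g_{i,\gamma}\tau\mid\gamma\in\Lambda\}.$$
Let $P(\Lambda)$ be the quotient of the free product by the relations
\begin{equation}\label{commute}
\tau(xyv)=(xyv)\tau,\qquad \tau(vxy)=(vxy)\tau,
\end{equation}
for all $x\in X_1$, $y\in X_2$, $v\in X_3$ such that $\phi(xyv)=1$. For such elements also $\phi(vxy)=1$, so $\phi$ is defined on $P(\Lambda)$.

In the next proof a central extension arises from two groups acting on each other, a mechanism familiar from nonabelian tensor products \cite{bl}.

\begin{lemma}\label{section}
There exist a finite subset $\Lambda\subseteq\Gamma$ and a homomorphism $\theta\colon U\longrightarrow P(\Lambda)$ such that $\phi\theta(p)=(p,1)$ for all $p\in U$.
\end{lemma}

\begin{proof}
We first work in $P(\Gamma)$, where $\phi(X_i)=\Gamma$ for each $i$. Below, $x,x'\in X_1$, $y,y'\in X_2$ and $v\in X_3$. The relations (\ref{commute}) say that, whenever $\phi(xyv)=1$,
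\begin{equation}\label{conjugates}
x^{-1}\tau x=(yv)\tau(yv)^{-1},\qquad y\tau y^{-1}=(vx)^{-1}\tau(vx).
\end{equation}
In particular, $x^{-1}\tau x$ depends only on $\phi(x)$, and $y\tau y^{-1}$ depends only on $\phi(y)$. So, for $\gamma\in\Gamma$, we may define
$$e_\gamma=x^{-1}\tau x\ \mbox{ if }\phi(x)=\gamma,\qquad
f_\gamma=y\tau y^{-1}\ \mbox{ if }\phi(y)=\gamma^{-1}.$$

Let $h=yy'^{-1}$, and choose $v$ with $\phi(yv)=\gamma^{-1}$. Then $\phi(y'v)^{-1}=\gamma\phi(h)$, and two applications of (\ref{conjugates}) give
\begin{equation}\label{acte}
h^{-1}e_\gamma h=(y'v)\tau(y'v)^{-1}=e_{\gamma\phi(h)}.
\end{equation}
Similarly, let $g=x^{-1}x'$, and choose $v$ with $\phi(vx)=\gamma$. Then
\begin{equation}\label{actf}
g^{-1}f_\gamma g=(vx')^{-1}\tau(vx')=f_{\gamma\phi(g)}.
\end{equation}
Since $\gamma$ is arbitrary, the equality $h^{-1}e_\gamma h=e_{\gamma\phi(h)}$ extends to all $h$ in the group generated by the elements $yy'^{-1}$. Likewise, $g^{-1}f_\gamma g=f_{\gamma\phi(g)}$ for all $g$ in the group generated by the elements $x^{-1}x'$.

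Put $A=\gr(e_\gamma e_\delta\mid\gamma,\delta\in\Gamma)$ and $B=\gr(f_\gamma f_\delta\mid\gamma,\delta\in\Gamma)$. The sets $X_i$ are closed under conjugation by $\tau$, and
\begin{align*}
(x^{-1}\tau x)(x'^{-1}\tau x')&=x^{-1}(\tau x\tau)\cdot(\tau x'\tau)^{-1}x',\\
(y\tau y^{-1})(y'\tau y'^{-1})&=y(\tau y\tau)^{-1}\cdot(\tau y'\tau)y'^{-1}.
\end{align*}
Thus the extended forms of (\ref{acte}) and (\ref{actf}) apply to all $h\in B$ and all $g\in A$. It follows that $A$ and $B$ normalize each other. Hence $C=[A,B]$ is contained in $A\cap B$.

If $g\in C$ and $\phi(g)=1$, then $g$ commutes with every $f_\gamma$, because $g\in A$. Since $C\subseteq B$, the element $g$ is central in $C$. On the other hand, $\phi(e_\gamma)=\phi(f_\gamma)=\gamma^{-1}t\gamma$. So $\phi(A)=\phi(B)$ is a subgroup of $\Gamma$, and it contains $\phi(e_{(p,1)}e_1)=(p^{-1},p)$ for every $p\in U$. Therefore $\phi(A)=\phi(B)=\Gamma$ and $\phi(C)=[\Gamma,\Gamma]=\Gamma$.

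We have shown that $C$ is a central extension of $\Gamma$. The preimage of $U\times\{1\}$ in $C$ is then a central extension of $U$, so it splits. This gives a homomorphism $\theta'\colon U\longrightarrow P(\Gamma)$ with $\phi\theta'(p)=(p,1)$.

Finally, fix a finite presentation of $U$, and choose words for the images of its generators under $\theta'$. Only finitely many of the relations (\ref{commute}) are needed to verify that these words satisfy the relations of $U$. Any finite $\Lambda$ that contains all the subscripts $\gamma$ used in these words and verifications has the required property.
\end{proof}

An {\it arrangement} of a finite alphabet is a word in which every letter occurs exactly once. We shall use the alphabet $\mathcal{B}_m=\{b_x\mid x\in\Z/2m\Z\}$. For a word $W$ in this alphabet and $\rho\in\Z/2m\Z$, let $W+\rho$ be the word obtained by adding $\rho$ to every subscript. We write $\overline{W}=W+m$.

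\begin{lemma}\label{arrangements}
There exist a power $m$ of $2$, a nonempty set $\mathcal{W}$ of arrangements of $\mathcal{B}_m$, and homomorphisms
$$U\stackrel{\iota}{\longrightarrow}
L=\gr(\mathcal{B}_m\mid W=\overline{W},\ W\in\mathcal{W})
\stackrel{\psi}{\longrightarrow}\Gamma$$
such that
\begin{itemize}
\item[(i)] $\psi(W+\rho)=1$ for all $W\in\mathcal{W}$ and $\rho\in\Z/2m\Z$;
\item[(ii)] $\psi\iota(p)=(p,1)$ for all $p\in U$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Lambda$ and $\theta$ be as in Lemma~\ref{section}. Since $\Gamma$ is perfect and generated by $D=D^{-1}$, every $\gamma\in\Lambda$ is a product of commutators of products of elements of $D$. Expanding without cancelling, we write $\gamma$ as a product of elements of $D$ whose factors are matched in mutually inverse pairs. Fix such an expression and such a matching for each $\gamma\in\Lambda$.

For each $i\in\{1,2,3\}$, form an alphabet $\Omega_i$ with one letter for every occurrence of a factor in these expressions. Let $\psi$ send each letter to the corresponding factor. The disjoint union $\Omega=\Omega_1\cup\Omega_2\cup\Omega_3$ consists of matched pairs of letters, say $k$ pairs. Put $m=2^k$, and embed $\Omega$ in $\mathcal{B}_m$ by identifying these pairs with
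$$\{b_{2^l},\,b_{2^l+m}\},\qquad 0\leq l<k.$$
Put $\psi(b)=1$ for $b\in\mathcal{B}_m\setminus\Omega$, and extend $\psi$ multiplicatively to words. Then
\begin{equation}\label{bar}
\psi(\overline{b})=\psi(b)^{-1}=t\psi(b)t\qquad\mbox{for all }b\in\mathcal{B}_m.
\end{equation}
Call a two-letter word $b\overline{b}$ a {\it couple}. A couple has value $1$ under $\psi$, and adding $\rho$ to it gives another couple.

Let $\mathcal{W}$ be the set of all arrangements $W$ of $\mathcal{B}_m$ such that $\psi(W)=1$ and all the letters outside $\Omega$ occur in $W$ in couples. It contains every arrangement that is a product of couples, so it is nonempty.

We verify (i). For $\rho\in\{0,m\}$ it follows from (\ref{bar}). Let $\rho\notin\{0,m\}$. Delete from $W$ the couples formed by the letters outside $\Omega$. This gives an arrangement $w$ of $\Omega$ with $\psi(W+\rho)=\psi(w+\rho)$. The differences $2^l-2^{l'}$, where $0\leq l,l'<k$ and $l\neq l'$, are distinct integers of absolute value less than $m/2$. So at most one of them is congruent to $\rho$ modulo $m$. Hence $w+\rho$ contains either no letter of $\Omega$ or exactly two, and in the latter case they form a matched pair. All its other letters have value $1$. Thus $\psi(w+\rho)=1$, which proves (i). In particular, $\psi$ defines a homomorphism $L\longrightarrow\Gamma$.

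The map $b\mapsto\overline{b}$ induces an automorphism of $L$ whose square is the identity. Let $\widehat L=L\rtimes\gr(\tau)$, where $\tau$ has order $2$ and acts by this automorphism. By (\ref{bar}), $\psi$ extends to a homomorphism $\widehat L\longrightarrow\widehat\Gamma$ with $\psi(\tau)=t$.

For $i\in\{1,2,3\}$ and $\gamma\in\Lambda$, define a word $u_{i,\gamma}$ as follows. First write the letters of $\Omega_i$ that belong to the expression for $\gamma$, in their given order. Then write the other letters of $\Omega_i$ in couples. If $i=3$, append also all the letters of $\mathcal{B}_m\setminus\Omega$, in couples. Thus $\psi(u_{i,\gamma})=\gamma$. Put
$$\mu(\tau)=\tau,\qquad \mu(g_{i,\gamma})=u_{i,\gamma},$$
so that $\mu(\tau g_{i,\gamma}\tau)=\overline{u_{i,\gamma}}$ in $\widehat L$. For fixed $i$, all the words $u_{i,\gamma}$ and $\overline{u_{i,\gamma}}$ are arrangements of the same set of letters, and the three sets obtained in this way partition $\mathcal{B}_m$. Consequently, if $x,y,v$ are as in (\ref{commute}), then $\mu(xyv)$ and $\mu(vxy)$ are represented by words in $\mathcal{W}$. These commute with $\tau$ in $\widehat L$.

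So $\mu$ defines a homomorphism $P(\Lambda)\longrightarrow\widehat L$, and $\psi\mu=\phi$. As $U$ is perfect, $\mu\theta(U)\subseteq L$. Hence $\iota=\mu\theta$ satisfies (ii).
\end{proof}

\begin{theorem}\label{universal}
There exist a power $n$ of $2$ and a transitive subgroup $H$ of $\Sym_n$, isomorphic to a wreath product of two cyclic $2$-groups, such that every finitely presented group embeds in $G_n(H)$.
\end{theorem}

\begin{proof}
Keep the notation of Lemma~\ref{arrangements}. List the elements of $\mathcal{W}$ as $W_0,\ldots,W_{r-1}$, with repetitions if necessary, so that $r\geq 2$ is a power of $2$. Let $n=2mr$, and let $H$ consist of all permutations of $\Z/2m\Z\times\Z/r\Z$ of the form
$$(x,j)\longmapsto(x+\rho_j,\,j+s),$$
where $\rho_0,\ldots,\rho_{r-1}\in\Z/2m\Z$ and $s\in\Z/r\Z$. This group is transitive and isomorphic to $(\Z/2m\Z)\wr(\Z/r\Z)$.

Take one generator $b_x^{(j)}$ for each point $(x,j)$. For a word $W$ in $\mathcal{B}_m$, let $W^{(j)}$ be obtained by replacing every $b_x$ by $b_x^{(j)}$. Each generator occurs exactly once in $W_0^{(0)}W_1^{(1)}\cdots W_{r-1}^{(r-1)}$. Number the points so that this word is $a_1a_2\cdots a_n$. Then $H$ becomes a subgroup of $\Sym_n$, and its defining words are
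\begin{equation}\label{words}
(W_0+\rho_0)^{(s)}\,(W_1+\rho_1)^{(1+s)}\cdots(W_{r-1}+\rho_{r-1})^{(r-1+s)}.
\end{equation}

Fix $j$ and take $s=-j$. Compare the word (\ref{words}) in which every $\rho_i$ is $0$ with the one in which $\rho_j=m$ and the other $\rho_i$ are $0$. Cancelling their common factors, we get $W_j^{(0)}=(\overline{W_j})^{(0)}$ in $G_n(H)$. This holds for every $j$. So $b_x\mapsto b_x^{(0)}$ defines a homomorphism $\lambda\colon L\longrightarrow G_n(H)$.

By Lemma~\ref{arrangements}(i), the assignment $b_x^{(j)}\mapsto\psi(b_x)$ sends every word (\ref{words}) to $1$. So it defines a homomorphism $\Psi\colon G_n(H)\longrightarrow\Gamma$, and $\Psi\lambda=\psi$. By Lemma~\ref{arrangements}(ii), $\Psi\lambda\iota(p)=(p,1)$ for all $p\in U$. Therefore $\lambda\iota$ embeds $U$ in $G_n(H)$, and the result follows from the choice of $U$.
\end{proof}

\begin{corollary}\label{negative}
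There is a transitive metabelian $2$-group $H$ such that $G_n(H)$ is not residually finite and has an unsolvable word problem.
\end{corollary}

\begin{proof}
Residual finiteness and solvability of the word problem pass to finitely generated subgroups, and each of them fails for some finitely presented group (see \cite[Chapter~IV]{ls}).
\end{proof}

Here ``metabelian'' cannot be replaced by ``abelian''. Indeed, a transitive abelian group is regular, and then $G_n(H)\cong F_{(n-1)^2}\rtimes\Z$ by Theorem~\ref{normalform}. Note also that the group $H$ of Theorem~\ref{universal} has the interval $[1,2m]$ as a proper block. So its algebra $K[S_n(H)]$ is primitive, by Theorem~\ref{primitive}.

\section{Remaining cases and open problems}

If $H$ satisfies (A) or (B), then Theorem~\ref{primitive} settles the question on the Ore condition in Problem~3 of \cite{cjo}. It also settles Problems~4, 5 and~6 for such $H$: the Jacobson and prime radicals are zero, and zero is the only minimal prime ideal.

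Some hypothesis is needed in that theorem. Suppose that $H$ properly contains $C_n$. Then $z$ is central \cite{cjo}, and there exists $1\neq\sigma\in H_1$. The element
$$\alpha=a_2\cdots a_n-a_{\sigma(2)}\cdots a_{\sigma(n)}$$
is nonzero and $a_1\alpha=0$. Since $z\in Ma_1$, we get $zK[M]\alpha=0$. So $K[M]$ is not even prime.

For groups that violate both (A) and (B), the problems of \cite{cjo} on the Ore condition, the radicals and the minimal primes are not solved here. The results above suggest the following questions.

\begin{enumerate}
\item For which $H$ does the conclusion of Lemma~\ref{squares} hold? The proof of Theorem~\ref{primitive} uses nothing else. If it fails, must $S_n(H)$ satisfy one of the Ore conditions?

\item Is $G_n(H)$ residually finite whenever $H$ contains $C_n$?

\item Is $G_n(H)$ residually finite for every intransitive abelian group $H$?
\end{enumerate}

\end{document}
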